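\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exm}[Thm]{Example}

\newcommand\A{\mathbb{A}}
\newcommand\C{\mathbb{C}}
\renewcommand\P{\mathbb{P}}
\newcommand\R{\mathbb{R}}
\newcommand\ol{\overline}
\newcommand\reg{\mathrm{reg}}
\newcommand\sing{\mathrm{sing}}
\newcommand\scp[2]{\langle #1,#2\rangle}
\DeclareMathOperator\ex{Ex}
\DeclareMathOperator\CN{CN}
\DeclareMathOperator\conv{conv}

\begin{document}
\title[Extreme points and algebraic boundaries]{Extreme Points and Algebraic Boundaries:\\ A Proof by Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Sinn, projective duality sends each irreducible component of the Zariski closure of the extreme points of a semi-algebraic convex body to an irreducible component of the algebraic boundary of the dual body. We prove this with one separating hyperplane, without exposed points, curve selection, semi-algebraic dimension theory or projective biduality. We also give a short proof of Sinn's criterion for the remaining components.
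\end{abstract}

\maketitle

\section{Introduction}
The boundary of a semi-algebraic convex body lies on an algebraic hypersurface, and the smallest such hypersurface is called its algebraic boundary. In the case of a polytope, there is one irreducible component for each vertex of the dual polytope. For curved bodies, the link between the two sides is projective duality. Rostalski and Sturmfels \cite[Section 3]{RoSt} used the dual of a compact variety to describe the optimal value of a linear function on it, and Ranestad and Sturmfels \cite{RaSt} used dual varieties to describe the boundary of its convex hull. The statement for arbitrary semi-algebraic convex bodies is due to Sinn \cite[Theorem 3.3 and Corollary 3.4]{Sinn}.

\begin{Thm*}[Theorem \ref{Thm:Main}]
Suppose that $C\subset\R^n$ is compact, convex and semi-algebraic, with the origin in its interior, and let $C^o$ be its dual body. For every irreducible component $Z$ of the Zariski closure of the extreme points of $C^o$, the dual variety $Z^*$ is an irreducible component of the projective closure of the algebraic boundary of $C$.
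\end{Thm*}

The theory has since been developed by Plaumann, Sinn and Wesner \cite{PSW} and by Dai, Li, Yang and Zhi \cite{DLYZ}, but Sinn's is the only proof of this theorem that we know of. It finds an open piece of $\partial C$ whose points expose single points of $Z$. For this it uses the pure dimensionality of $\partial C$, an analysis of regular boundary points, Straszewicz's Theorem and the Curve Selection Lemma.

Our aim is to show that none of these is needed. We keep Sinn's plan of placing an open piece of $\partial C$ inside $Z^*$, and we find the piece differently. A supporting hyperplane of $C^o$ always contains an extreme point. It is tangent to $Z$ there, unless that point belongs to a certain compact set $A$, which can be read off from $Z$, the other components and the inequalities describing $C^o$. Some extreme point lies outside $A$, so a hyperplane separates it from $A$. Hence a non-empty open set of supporting hyperplanes misses $A$, and all of them are tangent to $Z$.

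The separation step is classical. It is the finite-dimensional form of Choquet's lemma that slices form a neighbourhood basis at an extreme point \cite{Choquet}, a close relative of Milman's converse to the Krein--Milman Theorem. The tangency of supporting hyperplanes is already used in \cite{RaSt} and \cite{Sinn}. The contribution of this note is the observation that these two facts suffice. For background we refer to \cite{Barvinok} on convexity, \cite{BCR} on semi-algebraic sets and \cite{GKZ} on dual varieties.

Section \ref{sec:Prelim} fixes notation and proves three short lemmas. Section \ref{sec:Main} proves the theorem and deduces its versions for cones and for other ground fields. It ends with a supplement, not needed for the theorem, in which we recover the description of all components of the algebraic boundary by normal cones \cite[Corollary 3.9]{Sinn}.

\section{Supporting Hyperplanes and Tangency}\label{sec:Prelim}
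Let $n\geq 1$. Varieties are complex and Zariski closures are taken over $\C$; other fields are treated in Corollary \ref{Cor:Field}. We embed $\A^n$ in $\P^n$ by $x\mapsto(1:x)$ and write $\ol{X}$ for the Zariski closure of a set $X$ in $\P^n$. We identify $\A^n$ with its dual space by $\scp{\ell}{x}=\sum_i \ell_ix_i$.

Throughout, $C\subset\R^n$ is a compact convex semi-algebraic set with $0$ in its interior, and
\[
K=C^o=\{\ell\in\R^n\colon \scp{\ell}{x}\geq-1\text{ for all }x\in C\}.
\]
The set $K$ has the same properties as $C$ (it is semi-algebraic by quantifier elimination), and $K^o=C$. The function $m(x)=\min_{\ell\in K}\scp{\ell}{x}$ is continuous, positively homogeneous, and negative for $x\neq0$. Since $C=\{m\geq-1\}$, we have
\begin{equation}\label{eq:boundary}
\partial C=\{x\in\R^n\colon m(x)=-1\}.
\end{equation}
We use three more textbook facts, see \cite[Chapters I--III]{Barvinok}. A linear function on a compact convex set attains its minimum at an extreme point. The convex hull of a compact set is compact. A point outside a compact convex set can be strictly separated from it.

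\begin{Def}
The \emph{algebraic boundary} $\partial_aC$ and the variety $\ex_a(K)$ are the Zariski closures in $\A^n$ of $\partial C$ and of the set $\ex(K)$ of extreme points of $K$, respectively.
\end{Def}

\begin{Def}
Let $Z\subsetneq\A^n$ be an irreducible variety. For $\ell\in Z_\reg$, the hyperplanes tangent to $Z$ at $\ell$ form the projective space
\[
L_\ell(Z)=\{(x_0:x)\in\P^n\colon x_0+\scp{\ell}{x}=0,\ \scp{T_\ell Z}{x}=0\}
\]
of dimension $n-1-\dim Z$. The \emph{dual variety} $Z^*\subset\P^n$ is the Zariski closure of the union of these spaces. It is the usual dual variety of $\ol Z$.
\end{Def}

\begin{Rem}\label{Rem:Basic}
(a) The spaces $L_\ell(Z)$ are the fibres of a projective bundle $\CN(Z)\subset Z_\reg\times\P^n$ over $Z_\reg$, which is irreducible of dimension $n-1$. So $Z^*$ is irreducible and $\dim Z^*\leq n-1$.

(b) If $Z$ is an irreducible component of the Zariski closure of a set $E\subset\R^n$, then $E\cap Z$ is Zariski dense in $Z$. A variety with a dense set of real points is stable under conjugation, hence defined over $\R$.
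\end{Rem}

The first lemma is the only step in the proof of the theorem that uses a description by inequalities.

\begin{Lem}\label{Lem:Tangent}
Let $S\subset\R^n$ be semi-algebraic and let $Z\subset\A^n$ be an irreducible variety defined over $\R$. There is a Zariski closed set $W=W(S,Z)$ with $Z_\sing\subset W\subsetneq Z$ such that, for every $q\in (S\cap Z)\setminus W$,
\begin{enumerate}
\item[(i)] $S$ contains a euclidean neighbourhood of $q$ in $Z(\R)$, and
\item[(ii)] a real linear form whose minimum over $S$ is attained at $q$ vanishes on $T_qZ$.
\end{enumerate}
\end{Lem}

\begin{proof}
Membership in $S$ is decided by the signs of finitely many real polynomials $g_i$. Let $g$ be the product of those which are not identically zero on $Z$, and put $W=Z_\sing\cup(Z\cap\{g=0\})$. Then $W\neq Z$ because $Z$ is irreducible. Each $g_i$ is either zero on $Z$ or non-zero at $q$, so its sign is constant on $Z(\R)$ near $q$. This gives (i). By the implicit function theorem, $Z(\R)$ is a manifold near the regular point $q$, and its tangent space spans $T_qZ$ over $\C$. By (i), the form in (ii) has a local minimum on this manifold at $q$, so it vanishes on the tangent space.
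\end{proof}

\begin{Lem}\label{Lem:Dim}
If $U$ is a non-empty open subset of $\partial C$, then $\dim\ol U=n-1$. In particular $\dim\partial_aC=n-1$, and likewise $\dim\partial_aK=n-1$.
\end{Lem}

\begin{proof}
By Lemma \ref{Lem:Tangent}(i), we have $\partial C\subset W(C,\A^n)\subsetneq\A^n$, so $\dim\ol U\leq n-1$. The cone $\R_{>0}U$ is the preimage of $U$ under the continuous map $\R^n\setminus\{0\}\to\partial C$, $x\mapsto -x/m(x)$. It is therefore open in $\R^n$ and Zariski dense in $\A^n$. So the map $\A^1\times(\ol U\cap\A^n)\to\A^n$, $(t,x)\mapsto tx$, has dense image, and $\dim\ol U\geq n-1$.
\end{proof}

\begin{Lem}\label{Lem:Separate}
Let $A\subset K$ be a compact set that omits an extreme point $p$ of $K$. Then
\[
U_A=\{x\in\partial C\colon \scp{\ell}{x}>-1\text{ for all }\ell\in A\}
\]
is non-empty and open in $\partial C$.
\end{Lem}

\begin{proof}
We may assume $A\neq\emptyset$. The set $U_A$ is open because $A$ is compact. As $K\setminus\{p\}$ is convex, $p$ lies outside the compact set $\conv(A)$. So there is an $x\neq0$ with $\scp{\ell}{x}>\scp{p}{x}\geq m(x)$ for all $\ell\in A$. Scale $x$ by a positive number so that $m(x)=-1$. Then $x\in U_A$ by \eqref{eq:boundary}.
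\end{proof}

\section{The Components of the Algebraic Boundary}\label{sec:Main}
We now combine the three lemmas.

\begin{Thm}\label{Thm:Main}
If $Z$ is an irreducible component of $\ex_a(K)$, then $Z^*$ is an irreducible component of $\ol{\partial_aC}$.
\end{Thm}

\begin{proof}
The variety $Z\subset\partial_aK\subsetneq\A^n$ is defined over $\R$ by Remark \ref{Rem:Basic}(b). Let $W=W(K,Z)$, let $Z'$ be the union of the other components of $\ex_a(K)$, and put
\[
A=K\cap(W\cup Z').
\]
Since $W\cup Z'$ is a proper Zariski closed subset of $\ex_a(K)$, the compact set $A$ omits an extreme point of $K$. By Lemmas \ref{Lem:Separate} and \ref{Lem:Dim}, $\dim\ol{U_A}=n-1$.

Let $x\in U_A$. The minimum $-1$ of $\scp{\cdot}{x}$ over $K$ is attained at an extreme point $\ell$. By the definition of $U_A$ we have $\ell\notin A$, so $\ell\in Z\setminus W$. Lemma \ref{Lem:Tangent}(ii) gives $(1:x)\in L_\ell(Z)\subset Z^*$.

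Thus $\ol{U_A}\subset Z^*$, and equality holds because $Z^*$ is irreducible of dimension at most $n-1$. So $Z^*$ is an irreducible subvariety of $\ol{\partial_aC}$ of dimension $n-1=\dim\partial_aC$. It is therefore a component.
\end{proof}

\begin{Rem}
In \cite{Sinn}, the open subset of $\partial C$ comes from Lemma 2.17 and Corollary 2.19. These rest on Lemma 2.5 and Proposition 2.12 of that paper, and on the claim that a general extreme point is exposed, which is where Straszewicz's Theorem and curve selection enter. That $Z^*$ is a hypersurface is derived there from projective biduality (Remark 3.2). In the proof above, the omitted extreme point need not be exposed, the hyperplanes in $U_A$ need not pass through it, and they may meet $K$ in faces of any dimension. The equality $\dim Z^*=n-1$ is a by-product.
\end{Rem}

\begin{Exm}
(a) If $K$ is a polytope, then $Z$ is a vertex, $W$ is empty and $A$ is the set of the other vertices. Here $U_A$ is the relative interior of the facet of $C$ dual to $Z$.

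(b) It would not be enough to take $W=Z_\sing$. As in \cite[Example 3.12]{Sinn}, let $K\subset\R^3$ be the convex hull of the points on the unit sphere with $\ell_1\geq0$ or $\ell_3=0$. Then $\ex_a(K)$ is the sphere, which is smooth and irreducible. The plane $\ell_1+\ell_3=-1$ supports $K$ at the extreme point $(-1,0,0)$ but is not tangent to the sphere. The polynomial $g$ in Lemma \ref{Lem:Tangent} removes such points.
\end{Exm}

The theorem is also stated in \cite{Sinn} for cones and over subfields of $\C$. Both versions are formal consequences of the one above.

\begin{Cor}\label{Cor:Cone}
Let $P\subset\R^{n+1}$ be a full-dimensional closed convex semi-algebraic cone containing no line, with dual cone $P^\vee$. Regard rays as points of projective space. Then the dual of each irreducible component of the Zariski closure of the extreme rays of $P$ is an irreducible component of the Zariski closure of the boundary rays of $P^\vee$.
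\end{Cor}

\begin{proof}
Choose rational interior points $e$ of $P$ and $f$ of $P^\vee$ with $f(e)=1$. Complete $e$ to a basis by a rational basis of $\ker f$. In this basis, $P$ is the cone over $\{1\}\times K$, where $K$ is compact, convex and semi-algebraic with $0$ in its interior. In the dual basis, $P^\vee$ is the cone over $\{1\}\times C$ with $C=K^o$. The two Zariski closures are then $\ol{\ex_a(K)}$ and $\ol{\partial_aC}$.
\end{proof}

\begin{Cor}\label{Cor:Field}
Let $k\subset\C$ be a subfield. If $C$, respectively $P$, is described by polynomials over $k\cap\R$, then Theorem \ref{Thm:Main} and Corollary \ref{Cor:Cone} also hold in the $k$-Zariski topology.
\end{Cor}

\begin{proof}
The change of basis above is rational, so it suffices to treat $C$. By quantifier elimination and the transfer principle \cite[Section 5.2]{BCR}, every rational ball that meets $\ex(K)$ contains a point of $\ex(K)$ which is algebraic over $k\cap\R$. So the complex components of $\ex_a(K)$ are defined over the algebraic closure of $k$. A $k$-component $Z$ of the $k$-closure of $\ex(K)$ is the $k$-closure of one of them, say $Z_0$, that is, the union of the finitely many Galois conjugates of $Z_0$. Duality commutes with conjugation, so $Z^*$ is the $k$-closure of $Z_0^*$. By Theorem \ref{Thm:Main}, this is a $k$-irreducible hypersurface inside the $k$-closure of $\partial C$. That closure is not all of $\P^n$, because the polynomial $g$ defining $W(C,\A^n)$ has coefficients in $k$. Hence $Z^*$ is one of its components.
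\end{proof}

In general, $\partial_aC$ has further components, which are dual to smaller families of extreme points. Sinn characterised these families by the normal cones
\[
N_K(\ell)=\{x\in\R^n\colon\scp{\ell}{x}=m(x)\}.
\]
His criterion also follows from Lemma \ref{Lem:Tangent}. Here, and only here, we use the biduality theorem \cite[Chapter 1, Theorem 1.1]{GKZ}. It says that $X^{**}=X$ for an irreducible variety $X\subsetneq\P^n$, and that a regular point $x$ of $X^*$ is tangent to $X$ at a regular point $\ell$ if and only if $\ell$ is tangent to $X^*$ at $x$.

\begin{Thm}[{\cite[Corollary 3.9]{Sinn}}]\label{Thm:Normal}
For an irreducible variety $Z\subsetneq\A^n$, put
\[
D(Z)=\{\ell\in Z\cap\ex(K)\colon \dim Z+\dim N_K(\ell)=n\}.
\]
Then $Z^*$ is an irreducible component of $\ol{\partial_aC}$ if and only if $D(Z)$ is Zariski dense in $Z$. Every irreducible component of $\ol{\partial_aC}$ is obtained in this way.
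\end{Thm}

The set $D(Z)$ is semi-algebraic, so its density is what \cite{Sinn} means by saying that the equation holds at a general extreme point of $Z$.

\begin{proof}
For $\ell\in\partial K$, the cone $N_K(\ell)$ is generated by the face
\[
F_\ell=\{x\in C\colon\scp{\ell}{x}=-1\}\subset\partial C,
\]
so $\dim N_K(\ell)=\dim F_\ell+1$. If $Z$ is defined over $\R$ and $\ell\in Z\setminus W(K,Z)$ is an extreme point of $K$, then Lemma \ref{Lem:Tangent}(ii) gives $F_\ell\subset L_\ell(Z)$, and
\begin{equation}\label{eq:face}
\ell\in D(Z)\iff\dim F_\ell=\dim L_\ell(Z).
\end{equation}

Suppose that $D(Z)$ is dense in $Z$, so that $Z$ is defined over $\R$. For $\ell$ in the dense set $D(Z)\setminus W(K,Z)$, the convex set $F_\ell$ is Zariski dense in $L_\ell(Z)$ by \eqref{eq:face}. The pairs $(\ell,x)$ with such an $\ell$ and with $x\in F_\ell$ are therefore dense in the bundle $\CN(Z)$, and their second entries are dense in $Z^*$. Hence $Z^*=\ol Y$ for an irreducible variety $Y\subset\partial_aC$ defined over $\R$. Choose such a pair with $x\in Y_\reg$. By biduality, $\ell\in L_x(Y)\subset\ol Z$. The linear space $L_x(Y)$ is defined over $\R$, and by Lemma \ref{Lem:Tangent}(i) its real points near $\ell$ belong to $K$. As $\ell$ is extreme, $L_x(Y)$ is a point. So $\dim Y=n-1$ and $Y$ is a component of $\partial_aC$.

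Conversely, let $Y$ be any irreducible component of $\partial_aC$. The points of $\partial C$ that lie neither on another component nor on $W(C,Y)$ form an open subset $U$ of $\partial C$ which is Zariski dense in $Y$. By Lemma \ref{Lem:Dim}, $Y$ is a hypersurface. For $x\in U$, choose $\ell_x\in\ex(K)$ with $\scp{\ell_x}{x}=-1$. By Lemma \ref{Lem:Tangent}(ii), $(1:\ell_x)$ is the unique hyperplane tangent to $Y$ at $x$, so the points $\ell_x$ are dense in $Y^*$. Thus $Y^*=\ol Z$ for an irreducible variety $Z\subset\ex_a(K)$ defined over $\R$. By biduality, $Z^*=\ol Y$, and $Z$ is the only irreducible affine variety with this dual.

It remains to show that $D(Z)$ is dense. The points $\ell=\ell_x$ outside $W(K,Z)$ are still dense in $Z$, and for each of them $x\in F_\ell\subset L_\ell(Z)\subset\ol Y$. By Lemma \ref{Lem:Tangent}(i) for $C$ and $Y$, the real points of $L_\ell(Z)$ near $x$ belong to $C$, and hence to $F_\ell$. So $\ell\in D(Z)$ by \eqref{eq:face}.
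\end{proof}

\end{document}
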